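# Superposition of Bäcklund transformations for the N=1 supersymmetric KdV equation: the general formula and its completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the nonlinear superposition formula for the supersymmetric KdV equation from two Bäcklund transformations to any finite chain of them, on any seed and with any parameters. The result is a single Pfaffian. We then determine exactly which solutions are reached from zero. They are the solutions that are rational in $x$ and exponentials and whose bosonic body is reached from zero by the classical transformation. Finally, we classify the rational solutions vanishing at infinity in terms of explicit supersymmetric Adler–Moser polynomials.

&nbsp;

The supersymmetric Korteweg–de Vries (KdV) equation arose as a reduction of the super KP hierarchy of Manin and Radul [1]. Mathieu [2] established its supersymmetry and obtained its conservation laws from a map of Gardner type. Explicit solutions have been produced by Darboux transformations [3, 4, 5], by expansion in Grassmann generators [6], and by Hirota's method. With the last method, Carstea, Ramani and Grammaticos [7] found two- and three-soliton solutions with unconstrained fermionic parameters. The conditions for such solutions were recently analysed in [8].

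Liu and Xie [9] derived a Bäcklund transformation (BT) from Mathieu's map. Assuming permutability, they obtained a superposition formula for two transformations and recovered the two-soliton solution of [7]. Liu and Hu [10] gave a bilinear treatment. Xue, Levi and Liu [11] found a Darboux transformation that induces this BT, and computed the superposition of three transformations. Pfaffian solutions of any order had been obtained by Liu and Mañas [4], from a different spectral problem with constrained eigenfunctions. All these works construct solutions. To our knowledge, it has not been determined which solutions the BT can reach. Nor have the rational solutions been classified, as they were for the KdV equation in [12, 13].

In this paper we first show that every finite chain of BTs is given by one Pfaffian, even if its parameters are repeated, opposite or zero (Theorem 1). For generic parameters this becomes the explicit superposition formula (20). Our main result, Theorem 2, describes all solutions reached from zero. It implies that every fermionic extension of a KdV multi-soliton, positon or negaton that is rational in $x$ and exponentials is such a Pfaffian. Lastly, we find all rational solutions that vanish at infinity (Theorem 3).

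We begin with notation. Let $\Lambda=\Lambda_0\oplus\Lambda_1$ be a finite-dimensional complex Grassmann algebra, or a nonzero graded quotient of one, and let $\mathfrak m$ be its nilpotent ideal. A superfield is $f=f_0+\theta f_1$, where $f_0,f_1$ are $\Lambda$-valued meromorphic functions of $(x,t)$. All statements are local, and domains may be shrunk. We write $\partial=\partial_x$ and $D=\partial_\theta+\theta\partial$, so that $D^2=\partial$. The equation for the odd superfield $\Phi$ is

$$\Phi_t-3(\Phi D\Phi)_x+\Phi_{xxx}=0.\tag{1}$$

Modulo $\mathfrak m$ we have $\Phi=\theta u$ with $u_t-6uu_x+u_{xxx}=0$. We call $u$ the *body* of $\Phi$. An even superfield is invertible when it is not identically zero modulo $\mathfrak m$.

Put $\Phi=\Psi_x$, with $\Psi_t-3\Phi D\Phi+\Phi_{xx}=0$. The BT of [9], with parameter $\lambda\in\Lambda_0$, relates two solutions of this potential equation by

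$$(\Psi+\tilde\Psi)_x=\lambda(\tilde\Psi-\Psi)+\tfrac12(\tilde\Psi-\Psi)\,D(\tilde\Psi-\Psi).\tag{2}$$

With $\tilde\Psi=\Psi-2\chi$, $p=D\chi$ and $q=p-\lambda$, this reads

$$\Phi=q\chi+\chi_x,\qquad \tilde\Phi=q\chi-\chi_x.\tag{3}$$

Since $\Phi D\Phi-\tilde\Phi D\tilde\Phi=2q(p\chi)_x$, the temporal part of the BT is the Gardner equation

$$\chi_t=-\chi_{xxx}+3q(p\chi)_x.\tag{4}$$

The *reflection* $(\chi,\lambda)\to(-\chi,-\lambda)$ preserves (4) and exchanges $\Phi$ with $\tilde\Phi$. A finite sequence of BTs is called a *chain*. For $\Lambda=\mathbb C$ we get the classical chains of Wahlquist and Estabrook [14].

The substitution $\chi=D\log\psi$ linearizes (3) and (4) to

$$P\psi=\lambda D\psi,\qquad \psi_t=B\psi,\qquad P=D\partial-\Phi,\quad B=-\partial^3+3D\circ\Phi\,\partial\tag{5}$$

(compare [10, 15]). Indeed, the first equations of (3) and (5) are equivalent. They give $B\psi/\psi=-p_{xx}+2p^3-3\lambda p^2+3q\chi_x\chi$, whose superderivative is the right side of (4). A factor of $\psi$ depending only on $t$ remains at our disposal and is used to obtain $\psi_t=B\psi$.

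With $B'=-\partial^3+3\partial\circ\Phi D$ we have $DB=B'D$ and $B'P-PB=\Phi_{xxx}-3(\Phi D\Phi)_x$. Hence (5) is compatible when (1) holds, and $\psi_0,\psi_{0,x},\psi_1$ may be prescribed at a regular point. Moreover, a holomorphic solution of (1) is determined by its value at one time. These two facts give the following principle.

**(U)** *If two solutions are joined at one regular time by a sequence of relations (3), then they are joined by a chain.*

Next we collect some identities. For even superfields $a,b$ define the skew forms

$$\begin{aligned}
\omega(a,b)&=aDb-bDa,\qquad W(a,b)=ab_x-ba_x+(Da)(Db),\\
\Theta(a,b)&=aBb-bBa+2D(b_{xx}Da-a_{xx}Db)+2(Da_x)(Db_x)+6\Phi(a_xDb-b_xDa).
\end{aligned}\tag{6}$$

Differentiation gives

$$DW(a,b)=aPb-bPa,\qquad D\Theta(a,b)=\omega(Ba,b)+\omega(a,Bb).\tag{7}$$

Fix a BT, and let a tilde on $P,B,\Theta$ refer to $\tilde\Phi$. We call $(a,\tilde a)$ a *pair* if

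$$Da-\chi a=D\tilde a+\chi\tilde a=:z_a.\tag{8}$$

This is a super version of Moutard's transformation, whose classical iteration leads to Pfaffians [16]. Using $Da=z_a+\chi a$, $a_x=Dz_a+pa-\chi z_a$ and their reflections, we find for any two pairs

$$Pa=z_{a,x}+\chi Dz_a+\lambda\chi a,\qquad \tilde P\tilde a=z_{a,x}-\chi Dz_a+\lambda\chi\tilde a,\tag{9}$$

$$W(a,b)=aDz_b-bDz_a+z_az_b,\qquad W(\tilde a,\tilde b)=\tilde aDz_b-\tilde bDz_a+z_az_b,\tag{10}$$

$$D(a\tilde b-b\tilde a)=\omega(a,b)-\omega(\tilde a,\tilde b).\tag{11}$$

For the time evolution, put $M=-\partial^3+3\chi\chi_x\partial+3q\,\partial\circ\chi D$. By (3) and (4), both $(D-\chi)Ba-\chi_ta$ and $M(Da-\chi a)$ equal

$$-Da_{xxx}+\chi a_{xxx}+3\Phi a_{xx}+3\chi\chi_xDa_x+3(\chi_{xx}+q\chi_x-pq\chi)a_x-\chi_ta .$$

The operator $M$ is invariant under reflection. Hence, for a pair,

$$(D-\chi)(a_t-Ba)=z_{a,t}-Mz_a=(D+\chi)(\tilde a_t-\tilde B\tilde a).\tag{12}$$

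We need two consequences. The first is the identity

$$\Theta(a,b)-\tilde\Theta(\tilde a,\tilde b)=\tilde bBa+a\tilde B\tilde b-\tilde aBb-b\tilde B\tilde a.\tag{13}$$

To prove it, work at a fixed time. Vary $\chi$ by the right side of (4), vary $a,b$ by $Ba,Bb$, and vary $\tilde a,\tilde b$ by $\tilde B\tilde a,\tilde B\tilde b$. By (12), this preserves (8) to first order. The variation of (11), together with (7), shows that the two sides of (13) have the same superderivative. Their difference is therefore independent of $x$.

This difference is a polynomial in $a,b,\tilde a,\tilde b$ and the jets of $\chi,z_a,z_b$. The argument just given applies to arbitrary smooth $\chi,z_a,z_b$ on a real interval, the pairs being found by integrating (8). Choose these three fields with prescribed finite jets at one point and equal to zero near another. Near the second point $\Phi=\tilde\Phi=0$ and $a,b,\tilde a,\tilde b$ are constant, so both sides of (13) vanish. This proves (13).

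For the second consequence, suppose that $Pb=Db^\sharp$ and that both $b$ and $b^\sharp$ solve $f_t=Bf$. Then $z=Db-\chi b$ satisfies $z_t=Mz$, and

$$(\partial_t-\tilde B)Dz=3D\big[\chi_x(Dz_x+qDz-\chi z_x)\big]=3D\big[\chi_x(b^\sharp-\lambda b)_x\big],$$

where the last step uses (9). Since $\tilde B=B-6D\circ\chi_x\partial$, we obtain

$$(\partial_t-\tilde B)(2Dz+\lambda b-b^\sharp)=0.\tag{14}$$

We can now superpose BTs. A *frame* over $\Phi$ consists of even superfields $\psi_1,\dots,\psi_n$, a constant lower triangular matrix $L$ over $\Lambda_0$, and a skew matrix $\Omega$ of even superfields. With $\psi_j^\sharp=\sum_kL_{jk}\psi_k$, these are required to satisfy

$$P\psi_j=D\psi_j^\sharp,\qquad \psi_{j,t}=B\psi_j,\tag{15}$$

$$D\Omega_{jk}=\omega(\psi_j,\psi_k),\qquad \Omega_{jk,t}=\Theta(\psi_j,\psi_k),\tag{16}$$

$$(L\Omega+\Omega L^T)_{jk}=2W(\psi_j,\psi_k)+\psi_j^\sharp\psi_k-\psi_j\psi_k^\sharp.\tag{17}$$

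A skew potential of the kind (16) also occurs in [4]. Set $\Omega_{0j}=-\Omega_{j0}=\psi_j$. Let $\tau_k$ be the Pfaffian of $\Omega$ on the indices $1,\dots,k$ for even $k$, and on $0,1,\dots,k$ for odd $k$. We put $\tau_0=\tau_{-1}=1$.

Suppose that $\psi=\psi_1$ is invertible. It solves (5) with $\lambda=L_{11}$ and so defines a BT. Put

$$\tilde\psi_j=\Omega_{1j}/\psi,\qquad \tilde\psi^\sharp_j=\sum_kL_{jk}\tilde\psi_k,\qquad \tilde\Omega_{jk}=\Omega_{jk}-\psi_j\tilde\psi_k+\psi_k\tilde\psi_j,$$

so that $\tilde\psi_1=0$ and $\tilde\Omega_{1k}=0$. Writing $a=\psi_j$ and $b=\psi_k$, we make four observations.

(i) The first equation of (16) for $\Omega_{1k}$ says that $(b,\tilde b)$ is a pair. By (13), applied with the pair $(\psi,0)$, the second says that $\tilde b_t=\tilde B\tilde b$.

(ii) By (10), the $(1,k)$ entry of (17) is

$$2Dz_b+\lambda(b-\tilde b)=b^\sharp+\tilde b^\sharp.\tag{18}$$

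Adding the two equations (9) then gives $Pb+\tilde P\tilde b=Db^\sharp+D\tilde b^\sharp$.

(iii) By (11) and (13), $\Omega_{jk}$ satisfies (16) if and only if $\tilde\Omega_{jk}$ satisfies its tilde version.

(iv) By (10) and (18), each side of (17) exceeds its tilde version by the same quantity, namely $a^\sharp\tilde b-b\tilde a^\sharp+a\tilde b^\sharp-b^\sharp\tilde a$.

Hence the indices $2,\dots,n$ give a frame over $\tilde\Phi$. Its Pfaffians satisfy $\tau_k=\psi\tilde\tau_{k-1}$. For odd $k$ this is the Schur complement formula for the block with indices $0,1$. For even $k$, take the factor $\psi$ out of the first row and column. Then subtract $\psi_j$ times the first row and column from the $j$th.

The reduction can be reversed. Start with an invertible solution $\psi$ of (5) and a frame $(\tilde\psi_k,\tilde L,\tilde\Omega)$ over $\tilde\Phi$, indexed by $2,\dots,n$. Complete each $\tilde b=\tilde\psi_k$ to a pair $(b,\tilde b)$. By (12), $b_t-Bb$ is a function of $t$ times $\psi$. We remove it by adding a multiple of the same kind to $b$, and set $\psi_k=b$.

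Define $b^\sharp$ by (18). The sum of the equations (9) gives $Pb=Db^\sharp$. Their difference gives $D(b^\sharp-\tilde b^\sharp)=\chi(b^\sharp+\tilde b^\sharp)$, so $(b^\sharp,\tilde b^\sharp)$ is a pair. Therefore

$$b^\sharp=L_{k1}\psi+\sum_{l\ge2}\tilde L_{kl}\psi_l,$$

with $L_{k1}$ depending at most on $t$. By the reflection of (14), $b^\sharp-\lambda b$ solves $f_t=Bf$, so $L_{k1}$ is constant. Now define $\Omega$ by the formulas above. Observations (i)–(iv) show that we have a frame over $\Phi$. Induction on $n$, in both directions, proves the following.

**Theorem 1.** *Let $\Psi$ be any seed. If a frame over $\Psi_x$ has invertible Pfaffians $\tau_1,\dots,\tau_n$, then the fields $\Psi-2D\log\tau_k$, $0\le k\le n$, form a chain with parameters $L_{11},\dots,L_{nn}$. Conversely, every chain starting at $\Psi$ is of this form.*

For generic parameters no integration is needed. Let $\Psi_j=\Psi_0+\xi_j$, $1\le j\le n$, be transforms of $\Psi_0$ with parameters $\lambda_j$. Assume that $\lambda_j+\lambda_k$ is invertible for $j\ne k$. Write $\xi_j=-2D\log\psi_j$ and take $L=\operatorname{diag}(\lambda_j)$. Then (17) gives $\Omega_{jk}=\psi_j\psi_kA_{jk}$, where $A$ is the skew matrix with entries

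$$A_{jk}=\frac{\lambda_j-\lambda_k+D\Psi_j-D\Psi_k+\frac12\xi_j\xi_k}{\lambda_j+\lambda_k}\quad(j\neq k),\qquad A_{0k}=1.\tag{19}$$

The first equation of (16) follows from (7). The second follows from (13) and (14), as in (i). Thus we have a frame.

Assume that its Pfaffians are invertible, and set $\xi_0=0$. We have $D\Omega_{jk}=\frac12\psi_j\psi_k(\xi_j-\xi_k)$ and $D\log\operatorname{Pf}\Omega=\frac12\operatorname{tr}(\Omega^{-1}D\Omega)$. This yields the superposition formula

$$\boxed{\ \Psi_{1\dots n}=\Psi_0+\sum_{j,k}(A^{-1})_{jk}\,(\Psi_j-\Psi_0).\ }\tag{20}$$

The indices run from $1$ for even $n$ and from $0$ for odd $n$. The formula is symmetric in $1,\dots,n$, which proves permutability. For $n=2$ it is the formula of [9]. For $n=3$ it gives a compact form of the three-step superposition studied in [11]:

$$\Psi_{123}=\frac{A_{23}\Psi_1+A_{31}\Psi_2+A_{12}\Psi_3}{A_{23}+A_{31}+A_{12}}.$$

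On the zero seed we may take $\psi_j=1+E_j$, where $E_j=a_j\exp(\lambda_jx-\lambda_j^3t+\theta\zeta_j)$ with $a_j$ even and $\zeta_j$ odd. Then

$$\Omega_{jk}=\frac{\lambda_j-\lambda_k}{\lambda_j+\lambda_k}-E_j+E_k+\frac{\lambda_k-\lambda_j+2(\zeta_j+\theta\lambda_j)(\zeta_k+\theta\lambda_k)}{\lambda_j+\lambda_k}E_jE_k .$$

The Pfaffian is an $n$-soliton tau function with unconstrained $\zeta_j$. For $n=2$ it is that of [7], after rescaling the $a_j$.

&nbsp;

We now ask which solutions are reached from $\Phi=0$. Let $\mathcal K$ be the field of meromorphic functions of $t$ on a disc. Let $\mathcal E$ be the ring of finite sums $\sum_kf_ke^{kx}$ with $k\in\mathbb C$ and $f_k\in\mathcal K[x]$, and let $\mathcal F$ be its field of fractions. We say that $\Phi$ has *closed form* if its components in a basis of $\Lambda[\theta]$ lie in $\mathcal F$.

Two conditions are necessary. First, reducing a chain modulo $\mathfrak m$ gives a classical chain from $0$ to the body of $\Phi$. Second, $\Phi$ has closed form. Indeed, in a frame over zero, (15) gives $D\psi_x=LD\psi$ and $\psi_t=-\psi_{xxx}$ for the column $\psi=(\psi_j)$. So the $\psi_j$ are exponential polynomials in $x$ and $t$. By (16) the same is true of $\Omega$, and hence of $\tau_n$.

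We show that these conditions are sufficient, by induction on $\dim\Lambda$. For $\Lambda=\mathbb C$ there is nothing to prove. Otherwise choose a nonzero even or odd element $\epsilon$ in the last nonzero power of $\mathfrak m$, so that $\mathfrak m\epsilon=0$.

By induction, $\Phi$ modulo $\epsilon$ is the end of a chain starting at zero. Lift this chain to $\Lambda$ step by step, by lifting the parameters and the initial values in (5). We obtain a chain ending at a solution $\Phi'$, which has closed form, and

$$\Phi=\Phi'+\sigma y,\qquad y\in\mathcal F.$$

Here $(\sigma,\kappa)=(\theta\epsilon,2)$ if $\epsilon$ is even, and $(\sigma,\kappa)=(\epsilon,1)$ if $\epsilon$ is odd. Since $\mathfrak m\epsilon=0$, equation (1) gives

$$y_t+y_{xxx}=3\kappa(uy)_x,\tag{21}$$

where $u$ is the body. Linear equations of this kind also underlie the expansions in [6].

Let $0=u_0,u_1,\dots,u_n=u$ be the bodies along the lifted chain. From now on, $p_j$ and $\lambda_j$ denote the bodies of the quantities $p$ and $\lambda$ of the $j$th step. Thus $p_j=\partial\log(\tau_j/\tau_{j-1})$, where the $\tau_j$ are taken modulo $\mathfrak m$ and are exponential polynomials.

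If the field $\chi$ of the $j$th step is changed by $\sigma r$, the two sides of (3) change by $\sigma y_{j-1}$ and $\sigma y_j$, where

$$y_{j-1}=(\kappa p_j-\lambda_j+\partial)r,\qquad y_j=(\kappa p_j-\lambda_j-\partial)r.\tag{22}$$

In this situation we say that $y_{j-1}$ and $y_j$ are *linked*. By (U) it suffices to establish two claims at one regular time:

- **(A)** The function $y$ is linked along the chain to an exponential polynomial $h(x)$ at $u_0=0$.
- **(B)** For every exponential polynomial $h(x)$, a sequence of relations (3) joins $\sigma h$ to $0$.

To prove (A), we first show that *a solution $f\in\mathcal F$ of $f_t+f_{xxx}=0$ lies in $\mathcal E$*. Choose a basis $k_1,\dots,k_m$ of the additive group generated by the exponents in $f$. The ring $\mathcal K[x,e^{\pm k_1x},\dots,e^{\pm k_mx}]$ has unique factorization and is stable under $\partial$ and $\partial_t$.

No prime $\pi$ of this ring divides $\pi_x$. Otherwise, comparing highest and lowest degrees in each variable gives $\pi_x/\pi\in\mathcal K$, which makes $\pi$ a unit. So if $f$ had a pole of order $s>0$ at $\pi$, then $f_{xxx}$ would have a pole of order $s+3$. But $f_t$ has a pole of order at most $s+1$. Hence $f$ has no poles and lies in the ring.

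Next we use eigenfunctions and their squares, as in [17]. Put $v_j=2p_j-\lambda_j$, and define monic polynomials in $\mu$ by

$$V_0=1,\qquad V_j=2V_{j-1,x}+(\mu-v_j)V_{j-1}.$$

The functions $\phi_j=V_je^{(\mu x-\mu^3t)/2}$ are the classical Darboux transforms of the exponential. They satisfy

$$\phi_{j,xx}=(u_j+\tfrac14\mu^2)\phi_j,\qquad \phi_{j,t}=(2u_j-\mu^2)\phi_{j,x}-u_{j,x}\phi_j,$$

$$2\phi_{j-1,x}=\phi_j+v_j\phi_{j-1},\qquad 2\phi_{j,x}=(\mu^2-\lambda_j^2)\phi_{j-1}-v_j\phi_j.$$

For $G_j=V_j^\kappa e^{\mu x-\mu^3t}$, with $\kappa=1$ or $2$, these equations give

$$G_{j,t}+G_{j,xxx}=3\kappa u_jG_{j,x},\tag{23}$$

$$(\kappa p_j-\lambda_j)(\rho G_{j-1}+G_j)=(\rho G_{j-1}-G_j)_x,\qquad \rho=\mu^\kappa-\lambda_j^\kappa.\tag{24}$$

Let $\mathcal V_j$ be the monic operator of order $\kappa j$ obtained from $V_j^\kappa$ by replacing $\mu$ with $\partial$, the coefficients standing on the left. Equation (24) says that $r=\frac12(\rho G_{j-1}+G_j)$ links $\rho G_{j-1,x}$ to $-G_{j,x}$. This holds identically in $\mu$. Therefore, for every function $f$,

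$$\partial\,\mathcal V_{j-1}(\partial^\kappa-\lambda_j^\kappa)f\quad\text{is linked to}\quad-\partial\,\mathcal V_jf.\tag{25}$$

Write $\mathcal V=\mathcal V_n$ and $H_0=\partial_t+\partial^3$. By (23),

$$(H_0-3\kappa u\partial)\mathcal V=\mathcal VH_0,$$

because the difference is an operator in $x$ alone that annihilates every $e^{\mu x}$. The formal adjoint of this identity is

$$\mathcal V^*(H_0-3\kappa\,\partial\circ u)=H_0\mathcal V^*.$$

So (21) implies $H_0\mathcal V^*y=0$. Since $\mathcal V^*y\in\mathcal F$, we conclude that $\mathcal V^*y\in\mathcal E$.

The same two identities show that $R=\mathcal V^*\partial\,\mathcal V=\sum R_i\partial^i$ commutes with $H_0$. This means

$$3R_{i,x}+3R_{i+1,xx}+R_{i+2,xxx}+R_{i+2,t}=0.$$

The $R_i$ are polynomials in the quotients $\partial^k\tau_j/\tau_j$. They are therefore bounded as $x\to\infty$ along a generic ray, since one exponential dominates each $\tau_j$ there. If $R_{i+1}$ and $R_{i+2}$ are independent of $x$, then $R_i$ is linear in $x$ and bounded, so it is independent of $x$ too. By descending induction, all coefficients of $R$ are independent of $x$.

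Now fix a regular time and take any local solution $f$ of the ordinary differential equation $\partial\,\mathcal Vf=y$. Then $Rf=\mathcal V^*y$ is an exponential polynomial, and hence so is $f$. By (25), $y$ is linked to

$$h=(-1)^n\partial\prod_j(\partial^\kappa-\lambda_j^\kappa)f.$$

This proves (A).

To prove (B), call $h$ *removable* if it is linked to $0$ along some classical chain $0=\hat u_0,\dots,\hat u_m$. Any function $g$ can be linked along the same chain to some $g_m$, by solving the linear equations (22). Then both $\sigma(h+g)$ and $\sigma g$ are joined to $\theta\hat u_m+\sigma g_m$, and hence to each other. It therefore suffices to show that the removable functions span the exponential polynomials.

For $k\neq0$, the step with $p=0$ and $\lambda=-k$ leads from $0$ to $0$. It links $(\partial+k)r$ to $-(\partial-k)r$. So it lowers the degree of a polynomial multiple of $e^{kx}$, and all such functions are removable.

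For polynomials, take $\lambda_j=0$ and $p_j=j/X$ with $X=x-c$. This is the chain $\hat u_j=j(j+1)/X^2$. With $r=X^s$, equation (22) shows that

$$(\kappa j+s)X^{s-1}\quad\text{is linked to}\quad(\kappa j-s)X^{s-1}.\tag{26}$$

Thus $(x-c)^{\kappa m-1}$ is removable in $m$ steps, for every $m\ge1$ and every $c$. The span of these functions is invariant under translation, hence under differentiation, so it contains all polynomials. This proves (B) and completes the induction.

**Theorem 2.** *A solution $\Phi$ of (1) is reached from zero by finitely many BTs if and only if it has closed form and its body is reached from zero by finitely many classical BTs. In that case $\Phi=-2D^3\log\tau$, where $\tau$ is the Pfaffian of a frame over zero and is an exponential polynomial in $x$ and $t$.*

The admissible bodies include all multi-solitons, their singular and confluent forms, and the Adler–Moser solutions. No decay or regularity is assumed of the nilpotent part of $\Phi$. For example, $\Phi=\zeta f$ solves (1) for an odd constant $\zeta\ne0$ and any complex solution of $f_t+f_{xxx}=0$. It is reached from zero exactly when $f$ is an exponential polynomial.

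&nbsp;

We turn finally to rational solutions. Take $c_1,c_3,\ldots\in\Lambda_0$ and $\zeta_1,\dots,\zeta_n\in\Lambda_1$. Put $t_1=x+c_1$, $t_3=c_3-t$, and $t_k=c_k$ for odd $k\ge5$. With $\zeta(\mu)=\sum_{j=1}^n\zeta_j\mu^j$ and $\eta(\mu)=\zeta(\mu)+\theta\mu$, define

$$E(\mu)=\Big(1+\frac{\zeta(\mu)\zeta(-\mu)}{2\mu}\Big)\exp\Big(\theta\zeta(\mu)+\sum_{k\ \mathrm{odd}}t_k\mu^k\Big)=\sum_{j\ge0}\psi_j\mu^j,\tag{27}$$

$$\frac{E(\mu)E(\nu)\,[\nu-\mu+2\eta(\mu)\eta(\nu)]-(\nu-\mu)}{\mu+\nu}=\sum_{j,k\ge0}\Omega_{jk}\mu^j\nu^k.\tag{28}$$

The left side of (28) is a power series. To see this, put $\alpha=\zeta(\mu)\zeta(-\mu)/\mu+\theta(\zeta(\mu)+\zeta(-\mu))$, so that $\alpha^2=0$. At $\nu=-\mu$ the numerator equals $-2\mu(1+\alpha)(1-\alpha)+2\mu=0$. Setting $\mu=0$ in (28) gives $\Omega_{0k}=\psi_k$ for $k\ge1$, while $\psi_0=1$.

These data form a frame over zero, with $\psi_1^\sharp=0$ and $\psi_j^\sharp=\psi_{j-1}$ for $j\geq2$. Indeed, $E$ solves (5) with $\lambda=\mu$, which gives (15). Since $DE=\eta E$, the first term in the numerator of (28) is

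$$2W(E(\mu),E(\nu))+(\mu-\nu)E(\mu)E(\nu).$$

Comparing coefficients gives (17), the terms with index $0$ cancelling. The first equation of (16) follows from (7). In generating form, the two sides of the second have the same superderivative, and both satisfy $f_x=(\mu+\nu)f$. So they are equal.

Give $t_k,\theta,\zeta_j$ the weights $k,\frac12,j-\frac12$. Then $\Omega_{jk}$ has weight $j+k$, and $\tau_j$ has weight $j(j+1)/2$. The coefficient of $x^{j+k}$ in $\Omega_{jk}$ is $\frac{k-j}{k+j}\frac1{j!\,k!}$. By Schur's identity

$$\operatorname{Pf}\Big(\frac{k-j}{k+j}\Big)=\prod_{j<k}\frac{k-j}{k+j},$$

the polynomial $\tau_j$ has degree $j(j+1)/2$ in $x$, with a fixed nonzero leading coefficient. By Theorem 1, $-2D^3\log\tau_n$ is therefore a rational solution vanishing at $x=\infty$. For instance,

$$\tau_1=t_1+\theta\zeta_1,\qquad 6\tau_2=t_1^3-12t_3+6\zeta_1\zeta_2t_1+\theta(3\zeta_1t_1^2+6\zeta_2t_1).$$

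For $\zeta=0$ the $\tau_n$ are the staircase Schur $Q$-functions, which are known to be KdV tau functions (see [18]).

We record how the parameters enter at $\zeta=0$. The polynomial $\tau_k$ does not contain $c_{2l-1}$ for $l>k$. It contains $c_{2k-1}$ only through $\Omega_{k-1,k}$, which is linear in it with a nonzero constant coefficient. The part of (28) linear in $\zeta$ is $\theta E(\mu)E(\nu)(\zeta(\nu)-\zeta(\mu))$, with $E$ evaluated at $\zeta=0$. So, to first order, $\tau_k$ does not contain $\zeta_l$ for $l>k$, and $\zeta_k$ enters $\Omega_{jk}$, $j<k$, as $\theta\zeta_k\psi_j$. Expanding the Pfaffian along its last column gives

$$\frac{\partial\tau_k}{\partial c_{2k-1}}=\gamma_k\tau_{k-2}\quad(\gamma_k\neq0),\qquad \frac{\partial\tau_k}{\partial\zeta_k}=\pm\theta\tau_{k-1}.\tag{29}$$

Now let $\Phi$ be any solution that is rational in $x$ and vanishes at infinity. We show, again by induction on $\dim\Lambda$, that it belongs to our family with unique parameters.

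For $\Lambda=\mathbb C$ we use the theorem of Airault, McKean and Moser [12], in the form given by Adler and Moser [13]. It states that such a KdV solution is, at each time, $-2\partial^2\log\vartheta_n$ for some $n$. Here $\vartheta_0=1$, $\vartheta_1=x+\text{const}$, and

$$\vartheta_{k+1,x}\vartheta_{k-1}-\vartheta_{k+1}\vartheta_{k-1,x}=(2k+1)\vartheta_k^2.$$

Our normalized $\tau_k$ obey this recursion, because $\tau_{k\pm1}/\tau_k$ both solve $f_{xx}=u_kf$. By (29), the parameter $c_{2k+1}$ supplies its constant of integration. Hence $u$ agrees with a member of our family at one time, and so at all times. The parameters are unique: $u$ determines $\tau_n$ and the decaying solution $\tau_{n-1}/\tau_n$, and then successively all the $\tau_k$.

In the inductive step, lifting the parameters gives $\Phi=\Phi'+\sigma y$ with $\Phi'$ in the family. Here $y$ lies in the space $Y$ of solutions of (21) that are rational in $x$ and vanish at infinity. Changing the parameters by multiples of $\epsilon$ changes $y$ by a combination of $n$ elements of $Y$. These are the derivatives with respect to the $c$'s if $\kappa=2$, and with respect to the $\zeta$'s if $\kappa=1$. Both existence and uniqueness follow once we show that they form a basis of $Y$.

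They are independent. A variation of the parameters gives linked functions $y_j$, with functions $r_j$ in (22) that vanish at infinity. If $y_n=0$, then $r_n$ is a multiple of $(\tau_n/\tau_{n-1})^\kappa$, which grows. So $r_n=0$ and $y_{n-1}=0$. Continuing downwards, we find that all $r_j$ vanish, and hence so do the variations of all $\tau_j$. By (29) and the triangular dependence noted before it, the variation of the parameters is zero.

It remains to show that $\dim Y\le n$. We have $\lambda_j=0$ and $p_j=j/x+O(x^{-2})$. So the coefficient of $\partial^{\kappa n-i}$ in $\mathcal V$ is $O(x^{-i})$, and its $x^{-i}$ term is the same as for $p_j=j/x$. For $y\in Y$, the function $\mathcal V^*y$ lies in $\mathcal E$, is rational, and vanishes at infinity. Hence $\mathcal V^*y=0$. For $\kappa=1$ this equation has order $n$, and the bound follows.

For $\kappa=2$, the lower coefficients of $R$ are independent of $x$ and vanish at infinity, so $R=\partial^{4n+1}$. In the case $p_j=j/x$, write

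$$\partial\,\mathcal V_jx^s=e_j(s)x^{s-2j-1},\qquad \mathcal V^*x^s=d(s)x^{s-2n}.$$

Then

$$d(s-2n-1)\,e_n(s)=s(s-1)\cdots(s-4n).$$

From (25) and (26) we get $e_0(s)=s$ and $e_j(s)=(s-1)(s-4j)e_{j-1}(s-2)$. Thus $e_n$ vanishes at $s=1,3,\dots,2n-1$ and at $s=2n$. This accounts for $n+1$ of the simple roots $0,1,\dots,2n$ of the right side, so $d$ has at most $n$ negative roots. The degree at infinity of a nonzero $y\in Y$ is such a root. Hence $\dim Y\le n$, and we have proved the following.

**Theorem 3.** *The solutions of (1) that are rational in $x$ and vanish at $x=\infty$ are exactly*

$$\Phi=-2D^3\log\tau_n,\qquad n\ge0,$$

*where $\tau_n$ is the Pfaffian defined by (27) and (28). The integer $n$, the even parameters $c_1,c_3,\dots,c_{2n-1}$ and the odd parameters $\zeta_1,\dots,\zeta_n$ are uniquely determined by $\Phi$. Each such solution is reached from zero by $n$ BTs with parameter zero.*

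Theorem 1 holds on every seed, whereas Theorems 2 and 3 concern the zero seed. We have not determined the solutions reached from a nonzero constant or a finite-gap background.

&nbsp;
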